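\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bu{{\bm u}}
\newcommand\cB{{\mathcal B}}
\newcommand\cR{{\mathcal R}}
\newcommand\HH{{\mathbb H}}
\newcommand\KK{{\mathbb K}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\eps{\varepsilon}

\title{Initial matroids beyond perfect tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

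\begin{document}
\maketitle

\begin{abstract}
Smith proved that strong matroids over a tropical extension $F[\Gamma]$ of a perfect tract $F$ are recognised by their initial matroids.
We determine all tracts with this property.
They are the \emph{flag-excellent} tracts, over which every weak flag of consecutive ranks satisfies all Pl\"ucker incidence relations.
For every other tract we find the exact ranks in which the property fails, and the smallest enlargement of the null set that restores it.

We then construct two hyperfields showing that the condition is new.
The first is flag-excellent but not perfect.
Over the second, weak and strong matroids coincide, yet initial matroids do not recognise strong matroids over any non-trivial tropical extension.
\end{abstract}

\section{Introduction}

A \emph{tract} $F$ consists of an abelian group $F^\times$ and a set $N_F$ of formal sums that are declared to be null.
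Baker and Bowler~\cite{BB19} defined two kinds of matroid over a tract.
A \emph{strong} $F$-matroid satisfies all Pl\"ucker relations, whereas a \emph{weak} one has a matroid as its support and need only satisfy the three-term relations.
We call $F$ \emph{excellent} if the two kinds coincide.
This holds when $F$ is \emph{perfect}, meaning that the vectors of every strong $F$-matroid are orthogonal to its covectors.

The \emph{tropical extension} $F[\Gamma]$ attaches to each unit of $F$ a valuation in an ordered abelian group $\Gamma$.
A function $P$ on the $r$-subsets of $E$ with values in $F[\Gamma]$ has an \emph{initial function} $P^\bu$ with values in $F$ for each $\bu\in\Gamma^E$.
Our starting point is the main theorem of~\cite{Smith}, which extends the description of valuated matroids due to Murota~\cite{Murota} and Speyer~\cite{Speyer}.

\begin{theorem*}[{\cite[Theorem A]{Smith}}]
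Let $F$ be perfect. Then $P$ is a strong $F[\Gamma]$-matroid if and only if $P^\bu$ is a strong $F$-matroid for all $\bu\in\Gamma^E$.
\end{theorem*}

Smith also showed that the conclusion fails over the triangle hyperfield \cite[Example 3.10]{Smith}.
We replace perfection by a condition that is both necessary and sufficient.

A \emph{weak flag} is a sequence of weak $F$-matroids of consecutive ranks in which any two neighbours are the contraction and deletion of one weak $F$-matroid.
We call $F$ \emph{flag-excellent} if every weak flag satisfies all Pl\"ucker incidence relations.
It suffices to test flags of ranks $1,\dots,n-1$ on $n$ elements, and for these only the single relation between the first and last members.
The \emph{threshold} $\tau(F)\in\{4,5,\dots,\infty\}$ is the least $n$ for which this test fails (Definition~\ref{def:threshold}).

\begin{thm}\label{thm:A}
Let $F$ be any tract, $\Gamma$ a non-trivial ordered abelian group and $0<r<|E|$. The following are equivalent:
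\begin{enumerate}[label=(\roman*)]
\item a function $P$ of rank $r$ on $E$ is a strong $F[\Gamma]$-matroid if and only if $P^\bu$ is a strong $F$-matroid for all $\bu\in\Gamma^E$;
\item every weak $F[\Gamma]$-matroid of rank $r$ on $E$ is strong;
\item $\min(r,|E|-r)\leq\tau(F)-2$.
\end{enumerate}
In particular, (i) holds for all $r$ and $E$ if and only if $F$ is flag-excellent.
\end{thm}

Thus the answer does not depend on $\Gamma$.
For arbitrary $F$, Corollary~\ref{cor:hull} identifies exactly which further relations must be added to make (i) true.
The same methods apply to flag matroids.
Here \cite[Theorem B]{Smith} assumes that $F$ is perfect and also uses weights $\bu$ with infinite coordinates.
We show that finite weights suffice, and weaken the hypothesis on $F$ for consecutive ranks.

\begin{thm}\label{thm:B}
Let $\Gamma$ be non-trivial and let $P_1,\dots,P_k$ be functions of increasing ranks on $E$ with values in $F[\Gamma]$.
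Suppose that $F$ is perfect, or that $F$ is flag-excellent and the ranks are consecutive.
Then $(P_1,\dots,P_k)$ is a flag $F[\Gamma]$-matroid if and only if $(P_1^\bu,\dots,P_k^\bu)$ is a flag $F$-matroid for all $\bu\in\Gamma^E$.
\end{thm}

Perfect tracts are flag-excellent, and flag-excellent tracts are excellent.
Our last theorem shows that neither implication can be reversed, even among hyperfields.

\begin{thm}\label{thm:C}
There are countable hyperfields $\HH_4$ and $\HH_5$ such that
\begin{enumerate}[label=(\roman*)]
\item $\HH_4$ is excellent but not flag-excellent;
\item $\HH_5$ is flag-excellent but not perfect.
\end{enumerate}
\end{thm}

Hence Theorem~\ref{thm:A} applies to strictly more hyperfields than Smith's theorem.
It also follows that an excellent hyperfield need not be perfect, and that tropical extension does not preserve excellence.

\subsection{Motivation and related work}

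\paragraph{Weak and strong matroids}
Partial fields and doubly distributive hyperfields are perfect~\cite{BB19}, as are stringent hyperfields~\cite{BP} and strongly fused tracts~\cite{BZ}.
Weak matroids that are not strong exist over the triangle and phase hyperfields~\cite{BB17}, and the triangular case is studied quantitatively in~\cite{BHKL}.
We take the word excellent from~\cite{BHKKL}, where it is used for polymatroid representations.
Jarra and Lorscheid~\cite{JL} developed strong flag matroids over tracts and suggested that a weak theory should exist.
For valuated matroids, our weak flags are the consecutive quotients of~\cite{JLLO}, and Theorem~\ref{thm:B} is a result of Brandt, Eur and Zhang~\cite{BEZ}.

\paragraph{Lifting flags to matroids}
The necessity in Theorem~\ref{thm:A} comes from packing a weak flag into a single matroid over $F[\ZZ]$.
Two known ideas are involved.
One is Las Vergnas' lexicographic extension of an oriented matroid \cite[Section 7.2]{OM}, which we adapt to tracts.
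The other is that a valuated flag with enough convexity between its ranks lifts to a valuated matroid on a larger ground set; see \cite{MS,JLLO,ARVY}.
We choose the lift so that no initial matroid can contain a relation of maximal length.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} recalls matroids over tracts and introduces weak flags.
Section~\ref{sec:extensions} proves Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:hyperfields} constructs the two hyperfields and proves Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tracts}

A \emph{tract} is an abelian group $F^\times$ with a set $N_F\subseteq\NN[F^\times]$ of \emph{null} sums.
This set is stable under multiplication by units, contains the empty sum, does not contain $1$, and contains $1+x$ for a unique unit $x$, written $-1$.
We put $F=F^\times\cup\{0\}$ and discard zeros when counting the \emph{terms} of a sum.
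In a hyperfield, a sum is null when the corresponding hypersum contains $0$.
The Krasner hyperfield $\KK$ has trivial group and null set $\NN\setminus\{1\}$.

The tract $F[\Gamma]$ has group $F^\times\times\Gamma$.
We write $\theta(a,\gamma)=a$, $|(a,\gamma)|=\gamma$ and $|0|=\infty$.
The \emph{leading part} of a sum is obtained by applying $\theta$ to its terms of least valuation, and a sum is null in $F[\Gamma]$ when its leading part is null in $F$.
We identify $F^\times$ with the units of valuation zero.
From now on $\Gamma$ is non-trivial.

\subsection{Matroids over tracts}

A \emph{function of rank $r$} on a finite set $E$ is a non-zero alternating map $P\colon E^r\to F$.
We write $P(A,B)$ for its value on a concatenation of tuples, and treat tuples as sets when the order only affects an overall sign.
Let $P$ and $Q$ have ranks $r\leq s$.
For $I\in E^{r-1}$ and $J=(j_0,\dots,j_s)$, their \emph{incidence sum} is
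\[
R(P,Q;I,J)=\sum_{k=0}^s(-1)^k\,P(j_k,I)\,Q(J-j_k)\,.
\]
If $I$ or $J$ has a repeated entry, this is empty or of the form $x-x$.
Otherwise it has at most $|J\setminus I|$ terms.
When $P=Q$ we call it a \emph{Pl\"ucker sum}.

The function $P$ is a \emph{strong $F$-matroid} if all its Pl\"ucker sums are null.
It is a \emph{weak $F$-matroid} if its support is the set of bases of a matroid $\underline P$ and all \emph{three-term sums}
\begin{equation}\label{eq:three}
P(A,a,b)P(A,c,d)-P(A,a,c)P(A,b,d)+P(A,a,d)P(A,b,c)
\end{equation}
are null.
For strong $P$ and $Q$, we call $P$ a \emph{quotient} of $Q$ if all sums $R(P,Q;I,J)$ are null.
A \emph{flag $F$-matroid} is a sequence of strong $F$-matroids, each a quotient of all later ones.
We take the involution on $F$ to be trivial, and use the following facts.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Strong matroids are weak. Weakness is preserved by duality, and by multiplying all values, or all values involving one element, by a unit. If $P$ is weak and $E'\subseteq E\setminus A$, then the minor $P(\,\cdot\,,A)$ on $E'$ is weak unless it is zero \cite{BB19}.
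\item\label{M2} Let $P$ be weak. If $I$ is independent, the cocircuit $(P(e,I))_{e\in E}$ depends, up to a unit, only on the hyperplane spanned by $I$. If $J$ is spanning, the circuit with entries $(-1)^kP(J-j_k)$ depends, up to a unit, only on the circuit of $\underline P$ in $J$ \cite{BB19}.
\item\label{M3} Perfect tracts are excellent, and the doubly distributive hyperfield $\KK[\Gamma]$ is perfect \cite[Corollary 3.45, Theorem 3.46]{BB19}.
\item\label{M4} Over a perfect tract, a sequence of strong matroids in which each is a quotient of the next is a flag matroid \cite[Theorem 2.16]{JL}.
\end{enumerate}

\subsection{Weak flags}

Given $P$ of rank $r$ and $Q$ of rank $r+1$ on $E$, let $P*Q$ be the function of rank $r+1$ on $E\sqcup\{p\}$ with $(P*Q)(B,p)=P(B)$ and $(P*Q)(B')=Q(B')$ for tuples $B,B'$ in $E$.

\begin{definition}\label{def:threshold}
A \emph{weak flag} is a sequence $(P_a,\dots,P_b)$ of weak $F$-matroids on $E$, with $P_k$ of rank $k$, such that every $P_k*P_{k+1}$ is weak.
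It is \emph{complete} if $a=1$ and $b=|E|-1$, and then its \emph{end sum} is $R(P_1,P_{|E|-1};\emptyset,E)$.
The \emph{threshold} $\tau(F)$ is the least size of a set carrying a complete weak flag whose end sum is not null, or $\infty$ if there is none.
The tract $F$ is \emph{flag-excellent} if every weak flag is a flag $F$-matroid.
\end{definition}

An end sum on two elements has the form $x-x$, and one on three elements is a three-term sum of $P_1*P_2$.
Hence $\tau(F)\geq4$.
Note that a single weak matroid is a weak flag.

\begin{lemma}\label{lem:end}
Let $P_k$ and $P_l$, with $k\leq l$, be members of a weak flag.
If $R(P_k,P_l;I,J)$ has $m\geq1$ terms and $J$ has distinct entries, then it is a unit multiple of the end sum of a complete weak flag on $m$ elements.
\end{lemma}

\begin{proof}
Put $K=I\cap J$ and $I\setminus J=(i_1,\dots,i_h)$.
As the sum is non-empty, $I$ is independent in $\underline{P_k}$ and $J$ spans $\underline{P_l}$.
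Since $\underline{P_c}$ and $\underline{P_{c+1}}$ are the contraction and deletion of one element of a matroid, $K$ is independent and $J$ is spanning in each of $\underline{P_k},\dots,\underline{P_l}$.
So the following functions on $J\setminus I$ are non-zero:
\begin{equation}\label{eq:chain}
P_k(\,\cdot\,,i_1,\dots,i_h,K),\ P_k(\,\cdot\,,i_2,\dots,i_h,K),\ \dots,\ P_k(\,\cdot\,,K),\ P_{k+1}(\,\cdot\,,K),\ \dots,\ P_l(\,\cdot\,,K)\,.
\end{equation}
Applying $*$ to two neighbours gives a minor of $P_k$ or of some $P_c*P_{c+1}$, up to rescaling $p$ by a sign.
Thus \eqref{eq:chain} is a complete weak flag, and its end sum is $\pm R(P_k,P_l;I,J)$.

It remains to remove zero summands.
Let $(Q_1,\dots,Q_{n-1})$ be a complete weak flag on $E'$ with non-empty end sum, in which the summand indexed by $e$ vanishes.
Reversing and dualising the flag preserves its end sum up to sign, so we may assume $Q_1(e)=0$.
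The element $e$ is not a loop of $Q_{n-1}$, or else the end sum would be empty.
Hence there is a $c$ such that $e$ is a loop of $Q_1,\dots,Q_c$ and of no later member.
Then $\{e,p\}$ is a circuit of $Q_c*Q_{c+1}$, so by \ref{M2} the functions $Q_c$ and $Q_{c+1}(\,\cdot\,,e)$ on $E'-e$ are proportional.
Therefore $Q_1,\dots,Q_c,Q_{c+2}(\,\cdot\,,e),\dots,Q_{n-1}(\,\cdot\,,e)$ is a complete weak flag on $E'-e$, with the same end sum up to a unit.
Repeating this proves the lemma.
\end{proof}

\begin{corollary}\label{cor:short}
An incidence sum of a weak flag over $F$ with fewer than $\tau(F)$ terms is null.
In particular, sums with at most three terms are null, and $F$ is flag-excellent if and only if $\tau(F)=\infty$. \qed
\end{corollary}

If $F$ is perfect, then each $P_k*P_{k+1}$ in a weak flag is strong by \ref{M3}, so $P_k$ is a quotient of $P_{k+1}$.
Thus $F$ is flag-excellent by \ref{M4}.

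\begin{example}
Every finite threshold $n\geq4$ occurs.
Take the trivial group with null set $\NN\setminus\{1,n\}$.
The functions that are $1$ on all tuples of distinct elements form a complete weak flag on $n$ elements, whose end sum is not null.
On fewer elements, all end sums are null by Lemma~\ref{lem:end}.
\end{example}

\section{Matroids over tropical extensions}\label{sec:extensions}

\subsection{Initial matroids}

Let $P$ be a function over $F[\Gamma]$ and $\bu\in\Gamma^E$, and write $\bu(B)=\sum_{e\in B}u_e$.
The \emph{initial function} is given by $P^\bu(B)=\theta(P(B))$ if $B$ minimises $|P(B)|-\bu(B)$, and $P^\bu(B)=0$ otherwise.

Suppose that some member $B$ of the support of $P$ satisfies $A\subseteq B\subseteq A'$.
Extend given weights on $A'\setminus A$ by $\Omega$ on $A$ and $-\Omega$ outside $A'$, where $\Omega\in\Gamma$ is large.
Then all minimisers lie between $A$ and $A'$.
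We call this \emph{localising} to the interval $[A,A']$.

The next result is essentially \cite[Lemma 4.8, Theorem 3.6]{Smith}.
The definition of a weak matroid in~\cite{Smith} has no condition on the support, so we give a proof that includes it.

\begin{proposition}\label{prop:weak}
Let $P$ and $Q$ be functions over $F[\Gamma]$.
\begin{enumerate}[label=(\alph*)]
\item The sum $R(P^\bu,Q^\bu;I,J)$ is either empty or the leading part of $R(P,Q;I,J)$.
\item $P$ is weak if and only if $P^\bu$ is weak for all $\bu\in\Gamma^E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m_P$ and $m_Q$ be the minima defining $P^\bu$ and $Q^\bu$.
Every term of $R(P,Q;I,J)$ has valuation at least $m_P+m_Q+\bu(I)+\bu(J)$, with equality exactly when both factors are minimisers.
This gives (a).

Suppose $P$ is weak.
By (a), the three-term sums of $P^\bu$ are null.
The $\KK[\Gamma]$-matroid $|P|$ is strong by \ref{M3}, so by (a) the support of $P^\bu$ is a strong $\KK$-matroid, that is, a matroid.

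Conversely, suppose every $P^\bu$ is weak.
Consider a non-empty sum \eqref{eq:three}, whose terms have least valuation $m$.
For pairs $xy$ in $\{a,b,c,d\}$, choose $g_{xy}\in\Gamma$ with $g_{xy}\leq|P(A,x,y)|$ such that the values on complementary pairs add up to $m$.
Put $u_x=g_{ax}$ for $x=b,c,d$ and $u_a=g_{ab}+g_{ac}+g_{ad}-m$.
Then $g_{xy}-u_x-u_y=-u_a$ for all six pairs.
After localising to $[A,A\cup\{a,b,c,d\}]$, both factors of a term of valuation $m$ are minimisers.
By (a), the sum \eqref{eq:three} is null.

It remains to show that the support $\cB$ of $P$ is a matroid.
If $A,B\in\cB$ and $|A\setminus B|\geq2$, then $[A\cap B,A\cup B]$ contains a third member of $\cB$.
Otherwise, localising and adjusting one weight in $A\setminus B$ would give an initial function with support $\{A,B\}$, which is not a matroid.
Consequently, for distinct $A,B\in\cB$, a member of $\cB-B$ in this interval that is closest to $B$ differs from $B$ by one exchange.

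Given $a\in A\setminus B$, we show by induction on $|A\setminus B|$ that $A-a+b\in\cB$ for some $b\in B\setminus A$.
Assume $|A\setminus B|\geq2$.
It suffices to find $B-b+a'\in\cB$ with $b\in B\setminus A$ and $a'\in(A\setminus B)-a$, since we can then use it in place of $B$.
If the exchange found above does not have this form, it gives $C=B-b+a\in\cB$.
Applying the same step to $A$ and $C$ gives $C'=C-b'+a'\in\cB$ with $b'\in B\setminus A$ and $a'\in(A\setminus B)-a$.
The three-term sum containing $P(B)P(C')$ is null and so has a second term.
Hence $B-b+a'$ or $B-b'+a'$ lies in $\cB$.
\end{proof}

\begin{proposition}\label{prop:threshold}
For every tract $F$ we have $\tau(F[\Gamma])=\tau(F)$.
\end{proposition}

\begin{proof}
Weak flags over $F$ are weak flags over $F[\Gamma]$, so $\tau(F[\Gamma])\leq\tau(F)$.

Let $(P_1,\dots,P_{n-1})$ be a complete weak flag over $F[\Gamma]$ and $\bu\in\Gamma^E$.
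With $u_p=m_{P_k}-m_{P_{k+1}}$, the initial function of $P_k*P_{k+1}$ is $P_k^\bu*P_{k+1}^\bu$.
Hence $(P_1^\bu,\dots,P_{n-1}^\bu)$ is a weak flag over $F$.

Put $y_e=|P_1(e)|$ and $x_e=|P_{n-1}(E-e)|$.
If the end sum is non-empty, then $m=\min_e(x_e+y_e)$ is finite, and we may choose $\bu$ with
\begin{equation}\label{eq:expose}
m-x_e\leq u_e\leq y_e\qquad\text{for all }e\in E\,.
\end{equation}
Then $y_e-u_e\geq0$ and $x_e-\bu(E-e)\geq m-\bu(E)$, with equality in both when $x_e+y_e=m$.
So the end sum of the initial flag is non-empty, and is the leading part of the original end sum.
If $n<\tau(F)$, it is null.
\end{proof}

\subsection{Lifting weak flags}

We now realise any end sum inside a single weak matroid over $F[\ZZ]$.
Throughout, $\eps=(1,\Omega)\in F[\ZZ]$, where $\Omega$ is an integer that is large compared with the valuations of the given functions.
Of two terms built from these functions, the one with fewer factors $\eps$ then has smaller valuation.
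The first step removes zeros by moving an element $e$ slightly towards another element $f$.

\begin{lemma}\label{lem:perturb}
Let $P$ be a weak $F[\ZZ]$-matroid and let $e\neq f$.
Define $P'$ to agree with $P$, except that $P'(e,B)=\eps P(f,B)$ whenever $e\notin B$ and $P(e,B)=0$.
Then $P'$ is weak.
\end{lemma}

\begin{proof}
The support of $P'$ is the matroid obtained by adding an element freely to the flat spanned by $e$ and $f$, and using it to replace $e$ \cite[Section 7.2]{Oxley}.

Consider the sum \eqref{eq:three} for $P'$.
If the corresponding sum for $P$ is non-empty, the two have the same leading part.
So assume the sum for $P$ is empty, and that $e$ occurs in it.
If $e\in\{a,b,c,d\}$, the sum for $P'$ is $\eps$ times the sum for $P$ with $f$ in place of $e$, which is null.

Suppose $e\in A$, and write $[xyz]=P(A-e,x,y,z)$.
Call a pair $xy$ in $\{a,b,c,d\}$ \emph{good} if $[exy]\neq0$.
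No two good pairs are disjoint.
The terms with exactly one factor $\eps$ form $\eps\Sigma$, where $\Sigma$ is the sum of $\pm[exy][fzw]$ over the good pairs $xy$, and $zw$ is the complementary pair.
If $\Sigma$ is empty, the sum for $P'$ is $\eps^2$ times the sum for $P$ with $f$ in place of $e$.
Otherwise it suffices to show that $\Sigma$ is null.
Up to symmetry there are two cases.

If all good pairs contain $a$, then
\[
\Sigma=[eab][fcd]-[eac][fbd]+[ead][fbc]\,.
\]
Here $[bcd]=0$, since otherwise the non-loop $e$ could be exchanged into the basis $bcd$ of $\underline P/(A-e)$.
So $\pm\Sigma$ is the Pl\"ucker sum of this minor with $I=(e,a)$ and $J=(f,b,c,d)$.

If the good pairs are $ab$, $ac$ and $bc$, then
\[
\Sigma=[eab][fcd]-[eac][fbd]+[ebc][fad]\,.
\]
Here $d$ is a loop of $\underline P/A$, so $[fde]=0$, and $\pm\Sigma$ is the Pl\"ucker sum with $I=(f,d)$ and $J=(e,a,b,c)$.
In both cases $\Sigma$ is null by Corollary~\ref{cor:short}.
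\end{proof}

\begin{proposition}\label{prop:lift}
Let $\sigma$ be the non-empty end sum of a complete weak flag over $F$ on $n\geq4$ elements.
There is a weak $F[\ZZ]$-matroid $P$ of rank $n-1$ on $2n-2$ elements such that
\begin{enumerate}[label=(\alph*)]
\item some Pl\"ucker sum of $P$ has leading part $\sigma$;
\item for every ordered abelian group $\Gamma\supseteq\ZZ$ and every weight $\bu$ with entries in $\Gamma$, each Pl\"ucker sum of $P^\bu$ has fewer than $n$ terms.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard the flag $(P_1,\dots,P_{n-1})$ on $E$ as a flag over $F[\ZZ]$.
If some $\underline{P_k}$ is not uniform, it has a basis $B+f$ such that $B+e$ is a non-basis of the same size.
Apply Lemma~\ref{lem:perturb} to every member with this $e$ and $f$, and a common $\eps$.
Since $(P_l*P_{l+1})'=P_l'*P_{l+1}'$, the result is a weak flag.
The leading part of its end sum is still $\sigma$, no support has shrunk, and that of $P_k$ has grown.
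Repeating this, we may assume that every $\underline{P_k}$ is uniform.

Choose a new $\eps$, put $m=n-2$, and let $T=\{1,\dots,m\}$ be disjoint from $E$.
For $s<s'$ in $T$, set $\delta(s,s')=\eps^s$ and $\delta(s',s)=-\eps^s$.
The product $\Delta(s_1,\dots,s_j)=\prod_{a<b}\delta(s_a,s_b)$ is alternating.
Define $P$ of rank $n-1$ on $E\sqcup T$ by
\[
P(B,S)=P_{|B|}(B)\,\Delta(S)\qquad\text{for tuples $B$ in $E$ and $S$ in $T$.}
\]
Every $(n-1)$-subset meets $E$ in between $1$ and $n-1$ elements, so $P$ is defined and has uniform support.

To check \eqref{eq:three}, write $A=(B,S)$, $k=|B|$ and $\lambda_c=\prod_{s\in S}\delta(s,c)$.
For $x,y\in E$ and $c,d\in T$, the values $P(A,x,y)$, $P(A,x,c)$ and $P(A,c,d)$ are $\Delta(S)$ times
\[
P_{k+2}(B,x,y),\qquad(-1)^{|S|}\lambda_cP_{k+1}(B,x),\qquad\lambda_c\lambda_d\,\delta(c,d)P_k(B)
\]
respectively.
Order $a,b,c,d$ so that those in $T$ come last and increase.
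If at most one lies in $T$, then \eqref{eq:three} is a unit multiple of a three-term sum of $P_{k+2}$ or of $P_{k+1}*P_{k+2}$.
If two, three or four lie in $T$, it is a unit multiple of
\[
\eps^cP_{k+2}(B,a,b)P_k(B)-X+X,\qquad\eps^c-\eps^b+\eps^b,\qquad\eps^{a+c}-\eps^{a+b}+\eps^{a+b}
\]
respectively, where $X=P_{k+1}(B,a)P_{k+1}(B,b)$.
In each of these the last two terms form the leading part.
Thus $P$ is weak.
The sum $R(P,P;T,E)$ is $\Delta(1,\dots,m)$ times the end sum of the flag, which proves (a).

For (b), suppose that $Y$ and its complement $Y^c$ are both bases of $P^\bu$.
We claim that they separate $m-1$ from $m$.
The pair minimises $|P(Y)|+|P(Y^c)|$ among complementary pairs of $(n-1)$-sets.
As $\Omega$ is large, it also minimises $\omega(S)+\omega(T\setminus S)$, where $S=Y\cap T$ and $\omega(S)$ is the sum of $\min(s,s')$ over the pairs in $S$.
Suppose $m-1,m\in S$.
If $S\neq T$, exchanging $m-1$ with $\max(T\setminus S)$ lowers $\omega(S)$ and preserves $\omega(T\setminus S)$.
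If $S=T$, exchanging $m$ with any element of $Y^c$ does the same.
This proves the claim.

A Pl\"ucker sum of $P^\bu$ with $n$ terms has $I$ and $J$ complementary, and $I+j$ and $J-j$ are bases for every $j\in J$.
However $m-1$ and $m$ are distributed between $I$ and $J$, some $j\in J$ places them on the same side.
This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
A Pl\"ucker sum has at most $\min(r,|E|-r)+1$ terms, so (iii) implies (ii) by Corollary~\ref{cor:short} and Proposition~\ref{prop:threshold}.
Proposition~\ref{prop:weak} shows that (ii) implies (i).

Suppose (iii) fails, so that $n=\tau(F)$ satisfies $n-1\leq\min(r,|E|-r)$.
Embed $\ZZ$ in $\Gamma$ using a positive element, and apply Proposition~\ref{prop:lift} to a non-null end sum on $n$ elements.
The resulting $P$ is not strong.
Each $P^\bu$ is weak and its Pl\"ucker sums have fewer than $\tau(F)$ terms, so it is strong by Corollary~\ref{cor:short}.
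Now add loops and coloops to reach rank $r$ on $E$.
This commutes with taking initial functions and changes the non-empty Pl\"ucker sums only by signs.
Hence (i) fails.
\end{proof}

\begin{example}
A weak $F$-matroid that is not strong remains so over $F[\Gamma]$.
Such matroids of rank three on six elements exist over the triangle and phase hyperfields \cite[Examples 3.30, 3.31]{BB17}.
Both therefore have threshold $4$, and (i) fails for them exactly when $r$ and $|E|-r$ are both at least $3$.
\end{example}

We also obtain a statement with no hypothesis on $F$.

\begin{corollary}\label{cor:hull}
Let $F$ be any tract, and obtain $F^\flat$ by adding all end sums of complete weak flags to $N_F$.
Then $P$ is a strong $F^\flat[\Gamma]$-matroid if and only if $P^\bu$ is a weak $F$-matroid for all $\bu\in\Gamma^E$.
Every enlargement of $N_F$ with this property contains $N_{F^\flat}$.
\end{corollary}

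\begin{proof}
By Corollary~\ref{cor:short}, no sum with at most three terms has been added.
So $F^\flat$ is a tract with the same weak flags as $F$, and it is flag-excellent.
The equivalence follows from Theorem~\ref{thm:A} and Proposition~\ref{prop:weak}, and minimality from Proposition~\ref{prop:lift}(a).
\end{proof}

\subsection{Flag matroids}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The `only if' direction is Proposition~\ref{prop:weak}(a).
Assume that all initial sequences are flag $F$-matroids.
Each $P_i$ is then strong by Theorem~\ref{thm:A}.

Suppose first that the ranks are consecutive.
An initial function of $P_i*P_{i+1}$ is $P_i^\bu*P_{i+1}^\bu$, or is one of $P_i^\bu$ and $P_{i+1}^\bu$ with a coloop or loop added.
The three-term sums of $P_i^\bu*P_{i+1}^\bu$ are Pl\"ucker or incidence sums of the initial flag.
Its support is a matroid, because a matroid quotient that lowers the rank by one comes from a single-element extension \cite[Section 7.3]{Oxley}.
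So $(P_1,\dots,P_k)$ is a weak flag by Proposition~\ref{prop:weak}, and $F[\Gamma]$ is flag-excellent by Proposition~\ref{prop:threshold}.

Now let $F$ be perfect, and let $R(P,Q;I,J)$ be a non-empty incidence sum between two members.
Use the notation of \eqref{eq:chain}, and consider the functions
\[
P(\,\cdot\,,i_1,\dots,i_h,K),\ \dots,\ P(\,\cdot\,,K),\ Q(\,\cdot\,,K)
\]
on $J\setminus I$.
Choose weights on $J\setminus I$ satisfying \eqref{eq:expose} for the first and last of these, and localise to $[K,J]$.
The elements outside $J$ are loops of $Q^\bu$, and hence of its quotient $P^\bu$.
Thus $J$ spans $\underline P$, and all the displayed functions are non-zero.
Moreover, $P^\bu$ and $Q^\bu$ are the initial functions of the last two, with the same loops and coloops added.
The displayed minors of $P$ form a weak flag, and so do their initial functions.
Each displayed initial function is therefore a quotient of the next.
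By \ref{M4}, the incidence sum of the first and last is null.
By \eqref{eq:expose}, it is the leading part of $\pm R(P,Q;I,J)$.
\end{proof}

\section{Hyperfields separating the three conditions}\label{sec:hyperfields}

Both hyperfields are built by keeping one generic sum non-null, and adjoining free generators to make almost all other long sums null.
They satisfy $-1=1$, so signs disappear in this section.

\subsection{The construction}

Fix $k\in\{4,5\}$.
Let $G$ be the free abelian group on $w_1,\dots,w_k,z_1,z_2,\dots$, written multiplicatively.
Let $G_t$ be generated by $w_1,\dots,w_k,z_1,\dots,z_t$, and let $\deg_t$ be the exponent of $z_t$.
The \emph{height} of a finitely generated subgroup is the least $t$ such that it lies in $G_t$.
The height of a sum is that of the group generated by the ratios of its terms.
A \emph{multiple} of a sum means a multiple by an element of $G$.
Put $\sigma=w_1+\dots+w_k$.

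We define a set $\cR=\bigcup_{t\geq0}\cR_t$ of sums with three terms.
The set $\cR_0$ consists of the multiples of $1+1+1$ and, if $k=4$, of $w_i+w_j+w_l$ for distinct $i,j,l$.
For $t\geq1$ we shall choose $a_t,b_t,c_t,d_t\in G_{t-1}$, and let $\cR_t$ consist of the multiples of
\[
a_t+b_t+z_t\qquad\text{and}\qquad c_t+d_t+z_t\,.
\]
Members of $\cR_t$ have height exactly $t$. This gives the following property for $t\geq 1$.
\begin{itemize}
\item[(D)] In a member of $\cR$ of height at most $t$, either all terms have the same $\deg_t$, or the sum lies in $\cR_t$ and the degrees have the form $(e,e,e+1)$.
\end{itemize}

Call the multiples of $\sigma$ \emph{forbidden}.
If $k=5$, also forbid the multiples of $y+w_i+w_j+w_l$ whenever $y+w_m+w_n\in\cR$ and $\{i,j,l,m,n\}=\{1,\dots,5\}$.
These last two sums have the same height, which is positive.
So whether a sum of elements of $G_{t-1}$ is forbidden depends only on $\cR_0,\dots,\cR_{t-1}$.
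Note that the terms of a forbidden sum are distinct.

List the quadruples in $G^4$ so that each occurs infinitely often and the $t$-th lies in $G_{t-1}^4$.
Let $(a_t,b_t,c_t,d_t)$ be the $t$-th quadruple if its sum is not forbidden, and $(1,1,1,1)$ otherwise.
On $\HH_k=G\cup\{0\}$, put $a\boxplus0=0\boxplus a=\{a\}$.
For $a,b\in G$, let $a\boxplus b$ consist of all $y\in G$ with $a+b+y\in\cR$, together with $0$ if $a=b$.

\begin{lemma}\label{lem:hyperfield}
$\HH_k$ is a hyperfield, in which a sum with at least four terms is null if and only if it is not forbidden.
\end{lemma}

\begin{proof}
We first show, for $a,b,c,d\in G$, that
\begin{equation}\label{eq:witness}
(a\boxplus b)\cap(c\boxplus d)\neq\emptyset\quad\Longleftrightarrow\quad a+b+c+d\text{ is not forbidden.}
\end{equation}
If the sum is not forbidden, some $z_t$ lies in the intersection.
For the converse we use the following observation.
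If $a,b,c,d\in G_{t-1}$, the pairs $\{a,b\}$ and $\{c,d\}$ differ, and $a+b+y$ and $c+d+y$ both lie in $\cR_t$, then $a+b+c+d$ is a multiple of $a_t+b_t+c_t+d_t$.
In particular it is not forbidden.

Let $k=4$ and $y\in(w_1\boxplus w_2)\cap(w_3\boxplus w_4)$.
If $y\in G_0$, then $y$ lies in both $\{w_3,w_4\}$ and $\{w_1,w_2\}$.
Otherwise the observation shows that $\sigma$ is not forbidden.
Both are impossible.

Let $k=5$.
After relabelling, a failure of \eqref{eq:witness} gives three members
\[
w_1+w_2+y,\qquad y+w_3+y',\qquad y'+w_4+w_5
\]
of $\cR$.
Let the first and last have heights $t\geq t'\geq1$, as we may by symmetry.
If $t=t'$, the middle sum has degrees $(1,0,1)$, contradicting (D).
If $t>t'$, the observation shows that $w_1+w_2+w_3+y'$ is not forbidden, although it is by definition.
This proves \eqref{eq:witness}.

The relation $c\in a\boxplus b$ is symmetric in $a,b,c$ and invariant under $G$, and $a\boxplus b$ is non-empty because $a+b+a+b$ is not forbidden.
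Also $d\in(a\boxplus b)\boxplus c$ if and only if $a\boxplus b$ meets $c\boxplus d$.
This condition is symmetric in $a,b,c,d$, by \eqref{eq:witness} if none is zero and trivially otherwise.
Hence $\boxplus$ is associative and $\HH_k$ is a hyperfield.

Sums with four terms are settled by \eqref{eq:witness}.
For $k=5$, the sum $\sigma$ is not null because $y+w_3+w_4+w_5$ is forbidden for all $y\in w_1\boxplus w_2$.
Finally, let $a+b+\xi$ have at least five terms and not be forbidden.
Choose $t$ such that its terms lie in $G_{t-1}$ and $(a_t,b_t,c_t,d_t)=(a,b,a,b)$.
The sum $z_t+\xi$ has height $t$.
If it were forbidden, it would be $\kappa(y+w_i+w_j+w_l)$ with $\kappa y=z_t$ and $\kappa(w_m+w_n)=a+b$, giving $a+b+\xi=\kappa\sigma$.
So $z_t+\xi$ is null by induction on the number of terms, and therefore so is $a+b+\xi$.
\end{proof}

\subsection{Lines}

We control weak flags over $\HH_k$ through their members of rank two and corank two.
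Consider a symmetric function $q_{ij}\in\HH_k$ on pairs of distinct elements of a finite set, such that all \emph{triangle} and \emph{quartet} sums
\[
q_{ij}+q_{jl}+q_{il}\,,\qquad q_{ij}q_{lm}+q_{il}q_{jm}+q_{im}q_{jl}
\]
are null.
If $q_{ij}=0$ then $q_{il}=q_{jl}$.
So the vanishing of $q_{ij}$ defines an equivalence relation, and $q_{ij}$ depends only on the classes of $i$ and $j$.
We call $q$ a \emph{line} if there are at least four classes.
A line on four elements has no zero, and a line on five elements vanishes on at most one pair.
Let $C(q)\subseteq G$ be generated by the ratios of the non-zero values of $q$.

\begin{lemma}\label{lem:lines}
Let $n\in\{4,5\}$ with $n\leq\tau(\HH_k)$.
Let $(P_1,\dots,P_{n-1})$ be a complete weak flag on $E$ with $P_1\equiv1$, such that all $v_j=P_{n-1}(E-j)$ are non-zero and $\sum_jv_j$ is not null.
Then $q_{ij}=P_2(i,j)$ and $q'_{ij}=P_{n-2}(E-i-j)/(v_iv_j)$ are lines, and the following sums are null:
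\begin{equation}\label{eq:mixed}
\sum_{j\neq i}q_{ij}v_j\quad\text{for all }i\,,\qquad\Sigma_{ih}=\sum_{j\neq i,h}q_{ij}v_jq'_{jh}\quad\text{for all }i\neq h\,.
\end{equation}
\end{lemma}

\begin{proof}
The triangle and quartet sums are multiples of three-term sums of $P_1*P_2$ and of $P_{n-2}*P_{n-1}$.
The sums \eqref{eq:mixed}, and also $\sum_jv_jq'_{jh}$, are multiples of incidence sums with fewer than $n$ terms, so they are null.

Write $v_A=\sum_{j\in A}v_j$.
The function $q$ is non-zero, so it has at least two classes.
If it has exactly two, $A$ and $B$, then \eqref{eq:mixed} makes $v_A$ and $v_B$ null, and hence also $v_E$.
If it has three, they have the form $A,B,\{l\}$ since $n\leq5$.
For $i\in A$ and $j\in B$, \eqref{eq:mixed} shows that the hypersums of $v_B$ and $v_A$ contain $v_lq_{il}/q_{ij}$ and $v_lq_{jl}/q_{ij}$ respectively.
The triangle $ijl$ then makes $v_E$ null.
So $q$ is a line, and the same argument applies to $q'$.
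\end{proof}

\begin{lemma}\label{lem:block}
Let $q$ be a line without zeros and $d\colon G\to\ZZ$ a homomorphism.
Suppose that in each triangle and quartet sum, the values of $d$ on the terms are equal or have the form $(e,e,e+1)$.
Then there is a proper subset $S$ of the ground set such that, up to an additive constant, $d(q_{ij})$ is $1$ for $i,j\in S$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Normalise the least value of $d(q_{ij})$ to be $0$.
By the triangle sums, the pairs with positive value define an equivalence relation with at least two blocks.
A triangle with exactly two vertices in a block shows that the positive values are $1$.
Two blocks of size at least two would give a quartet sum with values $(2,0,0)$.
\end{proof}

For $t\geq1$, let $L_t$ be generated by the ratios of $a_t,b_t,c_t,d_t,z_t$.
The terms of any member of $\cR_t$ are congruent modulo $L_t$.
The group $L_t^0=L_t\cap G_{t-1}$ is generated by $\rho=a_t/b_t$, $\rho'=c_t/d_t$ and $a_t/c_t$.

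\begin{lemma}\label{lem:rank}
Let $q$ be a line.
\begin{enumerate}[label=(\alph*)]
\item If $C(q)$ has height $t\geq1$, then $C(q)\subseteq L_t$ and $L_t^0$ has rank at most $2$.
\item If $k=5$, then $C(q)\cap G_0$ has rank at most $1$. If moreover $C(q)\subseteq G_0$, then $C(q)$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Keeping one element from each class, we may assume that $q$ has no zeros.

(a) By (D), Lemma~\ref{lem:block} applies to $\deg_t$ and gives a set $S$ with $|S|\geq2$.
For $i,j\in S$ and $l,m\notin S$, the triangle $ijl$ and the quartet $ijlm$ lie in $\cR_t$.
The triangles show that all $q_{ix}$ with $i\in S$ are congruent modulo $L_t$, and the quartets extend this to the $q_{lm}$.
Thus $C(q)\subseteq L_t$.

In a member of $\cR_t$, the ratio of the two terms of equal degree is $\rho^{\pm1}$ or $\rho'^{\pm1}$.
We find three such ratios with product $1$.
If $S$ contains distinct $i,j,h$, take $l\notin S$ and the ratios $q_{il}/q_{jl}$, $q_{jl}/q_{hl}$ and $q_{hl}/q_{il}$.
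If $S=\{i,j\}$, take distinct $l,m\notin S$ and the ratios $q_{il}/q_{jl}$, $q_{jm}/q_{im}$ and $q_{im}q_{jl}/(q_{il}q_{jm})$.
Hence $\rho^x\rho'^y=1$ with $x+y$ odd.
So $\rho$ and $\rho'$ are dependent, and $L_t^0$ has rank at most $2$.

(b) For $k=5$, a member of $\cR_0$ has three equal terms.
So if $C(q)\subseteq G_0$, the triangles show that $q$ is constant.
Otherwise let $C(q)$ have height $t\geq1$, and put $C^0=C(q)\cap G_{t-1}$, which has rank at most $2$ by (a).
If $C^0\not\subseteq G_0$, the claim follows because $G/G_0$ is torsion-free.

If $C^0\subseteq G_0$, every triangle or quartet sum whose terms have equal $\deg_t$ lies in $\cR_0$, and so has equal terms.
The triangles inside $S$ show that $q$ is constant on pairs in $S$.
It is also constant on the remaining pairs.
If at least two elements lie outside $S$, this follows from the triangles with at most one vertex in $S$.
If only one does, it follows from the quartets with three vertices in $S$.
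So $q$ takes two values, and $C(q)$ is cyclic.
\end{proof}

\begin{lemma}\label{lem:four}
Let $q$ and $q'$ be lines on four elements, and let $v\in G^4$ be such that all sums $\Sigma_{ih}$ in \eqref{eq:mixed} are null.
Then the group $V$ generated by the ratios $v_j/v_l$ lies in $C(q)C(q')$.
If $V$ has rank $3$, the two groups have the same height.
\end{lemma}

\begin{proof}
The hypothesis says that $q_{ij}/q_{il}=(v_l/v_j)(q'_{lh}/q'_{jh})$ for distinct $i,j,h,l$, which gives the inclusion.
Suppose the height $t$ of $C(q)C(q')$ exceeds that of $V$.
The same equations show that both $C(q)$ and $C(q')$ have height $t$.
By Lemma~\ref{lem:rank}(a), $V$ lies in $L_t^0$ and has rank at most $2$.
\end{proof}

\subsection{An excellent hyperfield that is not flag-excellent}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
On $E=\{1,2,3,4\}$, let $P_1$ and $P_2$ have all Pl\"ucker coordinates $1$, and put $P_3(E-j)=w_j$.
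The three-term sums of $P_1*P_2$ and $P_2*P_3$ lie in $\cR_0$, and the end sum is $\sigma$.
Hence $\tau(\HH_4)=4$.

Suppose that a weak $\HH_4$-matroid $P$ has a Pl\"ucker sum $R(P,P;I,J)$ that is not null.
By Corollary~\ref{cor:short} and Lemma~\ref{lem:hyperfield}, it is a multiple of $\sigma$.
Let $H$ be the hyperplane spanned by $I$ and $Z$ the circuit in $J$, so that $|Z\setminus H|=4$.
By \ref{M2}, we may replace $I$ by a basis of $H$ containing $Z\cap H$, and then $J$ by a spanning set with $Z\subseteq J\subseteq Z\cup I$.
Now $|J\setminus I|=4$ and $|I\setminus J|=2$.
Passing to a minor and rescaling, we may assume that $P$ has rank three on $E\sqcup\{\alpha,\beta\}$, with $P(\alpha,\beta,j)=1$ and $P(E-j)=w_j$.

Both $q_{ij}=P(i,j,\alpha)$ and $\tilde q_{ij}=P(i,j,\beta)$ are middle members of complete weak flags with end sum $\sigma$.
By Lemmas~\ref{lem:lines} and~\ref{lem:four}, $q$ is a line and $C(q)\subseteq G_0$.
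So its triangle and quartet sums, and the sums $\sum_jq_{ij}w_j$, all lie in $\cR_0$.

Let $d$ be the exponent of $w_m$.
On the terms of a member of $\cR_0$, its values are equal or of the form $(e,e,e+1)$.
Let $S$ be the set given by Lemma~\ref{lem:block}.
If $S=\{m,i\}$, the sum $\sum_jq_{ij}w_j$ has values $(2,0,0)$ up to a shift.
If $S=\{i,l\}$ does not contain $m$, that sum has values $(1,1,0)$.
If $|S|=3$ and $m\in S$, the sum $\sum_jq_{mj}w_j$ has values $(1,1,0)$.
So $|S|\leq1$ or $S=E-m$.
As this holds for each $m$, we have $q_{ij}=\lambda/(x_ix_j)$ with $x_m\in\{1,w_m\}$.
The triangle $ijl$ is then a multiple of $x_i+x_j+x_l$, and the terms of a member of $\cR_0$ have equal total degree.
Therefore either $q_{ij}=\lambda$ for all pairs, or $q_{ij}=\lambda/(w_iw_j)$ for all pairs.
The same holds for $\tilde q$, with a constant $\tilde\lambda$.

For $\{e,f,g,h\}=E$, the sum \eqref{eq:three} with $A=e$ and elements $\alpha,\beta,f,g$ is
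\[
w_h+q_{ef}\tilde q_{eg}+q_{eg}\tilde q_{ef}\,.
\]
If $q$ and $\tilde q$ have different types, this shows that $w_1w_2w_3w_4/(\lambda\tilde\lambda)$ lies in $w_f\boxplus w_g$ for all $f\neq g$.
Then $\sigma$ is null, a contradiction.
If they have the same type, it gives a $y\in G$ with $1+1+yw_m\in\cR$ for all four $m$.
These sums have a common height $t$.
If $t=0$ then $yw_m=1$, and if $t\geq1$ then $yw_m\in\{z_t/a_t,z_t/c_t\}$.
Neither can hold for four distinct elements, so $\HH_4$ is excellent.
\end{proof}

\subsection{A flag-excellent hyperfield that is not perfect}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
The function of rank two on five elements with all Pl\"ucker coordinates $1$ is a strong $\HH_5$-matroid.
It has $(1,1,1,1,1)$ as a covector, because $1+1+1$ is null.
It has $(w_1,\dots,w_5)$ as a vector, because no sum of four of the $w_i$ is forbidden.
Their inner product is $\sigma$, so $\HH_5$ is not perfect.

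Suppose that $n=\tau(\HH_5)$ is finite.
By Lemma~\ref{lem:end}, a non-null end sum on $n$ elements has exactly $n$ terms.
It is forbidden, so $n\in\{4,5\}$.
After rescaling, Lemma~\ref{lem:lines} provides lines $q,q'$ and a forbidden sum $\sum v_j$ such that all $\Sigma_{ih}$ are null.
We show that no such triple $(q,q',v)$ exists.

Let $t$ be the height of $C(q)C(q')$.
If $t\geq1$, put $K=L_tC(q)C(q')$.
We first note that
\begin{equation}\label{eq:K}
K\text{ does not contain all the ratios }w_i/w_j\,.
\end{equation}
Indeed, say $C(q)$ has height $t$, so that $K=L_tC(q')$ by Lemma~\ref{lem:rank}(a).
If $C(q')$ also has height $t$, then $K\cap G_0\subseteq L_t^0$.
Otherwise $K\cap G_0=L_t^0C(q')\cap G_0$, whose rank is at most the sum of the ranks of $L_t^0$ and $C(q')\cap G_0$.
In both cases $K\cap G_0$ has rank at most $3$ by Lemma~\ref{lem:rank}, while the ratios $w_i/w_j$ generate a group of rank $4$.

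\smallskip\noindent\emph{Four elements.}
We may assume $v=(y,w_3,w_4,w_5)$ with $y\in w_1\boxplus w_2$.
Its ratios generate a group of rank $3$, so by Lemma~\ref{lem:four} they lie in $C(q)C(q')$ and $\sum v_j$ has height $t$.
Then $t\geq1$ and $w_1+w_2+y\in\cR_t$, so $w_1/w_2$ and $y/w_1$ lie in $L_t$.
This contradicts \eqref{eq:K}.

\smallskip\noindent\emph{Five elements with a common zero.}
Now we may assume $v_j=w_j$.
Suppose $q_{12}=q'_{12}=0$, so that $q_{i1}=q_{i2}$ and $q'_{1h}=q'_{2h}$.
For $\{i,h,l\}=\{3,4,5\}$, the null sum $\Sigma_{ih}$ gives
\[
y_{ih}:=\frac{q_{il}w_lq'_{lh}}{q_{i1}q'_{1h}}\in w_1\boxplus w_2\,.
\]
The sums $\Sigma_{1h}$ and $\Sigma_{i1}$ have two terms each, and give $y_{ih}=y_{lh}$ and $y_{ih}=y_{il}$ respectively.
So all $y_{ih}$ equal one element $y$.
Restricting $q$ and $q'$ to $\{1,3,4,5\}$ and replacing $w_1$ by $y$ gives a triple on four elements, which we have excluded.

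\smallskip\noindent\emph{Five elements with no common zero.}
Some $\Sigma_{ih}$ is non-empty.
If $t=0$, Lemma~\ref{lem:rank}(b) makes it a multiple of a sum of two or three distinct $w_j$, which is not null.
So $t\geq1$.
Write $j\sim l$ if $w_j/w_l\in K$.
We show that all five indices are equivalent, contradicting \eqref{eq:K}.

Shift the values $\deg_tq_{ij}$ so that their minimum is $0$, giving zeros the degree $\infty$.
By (D) and the triangle sums, the pairs of positive degree define a partition $\pi$ of $\{1,\dots,5\}$ with at least two blocks.
Define $\pi'$ from $q'$ in the same way.
For $i\neq h$, let $U_{ih}$ be the set of indices lying in neither the $\pi$-block of $i$ nor the $\pi'$-block of $h$.
It indexes the terms of degree $0$ in $\Sigma_{ih}$.
Since $\Sigma_{ih}$ is null, (D) gives the following.
\begin{itemize}
\item[($*$)] We have $|U_{ih}|\neq1$. If $|U_{ih}|=2$, its two elements are equivalent, and the third index $l\neq i,h$ is equivalent to them provided $q_{il}q'_{lh}\neq0$.
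\end{itemize}
The roles of $q$ and $q'$ are symmetric.
No block has four elements.
Indeed, if $\{1,2,3,4\}\in\pi$, then taking $h$ outside the $\pi'$-block of $5$ and $i\neq h,5$ gives $U_{ih}=\{5\}$.

Suppose some block has three elements, say $\{1,2,3\}\in\pi$.
As $U_{14}\subseteq\{5\}$, the indices $4$ and $5$ lie in one block of $\pi'$.
After relabelling, there are two possibilities.
\begin{itemize}
\item This block is $\{4,5\}$. For $\{i,h,l\}=\{1,2,3\}$ we have $U_{ih}=\{4,5\}$. Each line has at most one zero and they have none in common, so $q_{il}q'_{lh}$ and $q_{hl}q'_{li}$ do not both vanish. Thus $l\sim4\sim5$ for $l=1,2,3$.
\item This block is $\{3,4,5\}$. For $\{i,h\}=\{1,2\}$ we have $U_{ih}=\{4,5\}$ and $q'_{3h}\neq0$. At least one of $q_{13},q_{23}$ is non-zero, so $3\sim4\sim5$. By symmetry, $3\sim1\sim2$.
\end{itemize}

Finally, suppose all blocks have at most two elements.
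One of $C(q)$ and $C(q')$ has height $t$, so we may assume $\{1,2\}\in\pi$ and $q_{12}\neq0$.
For $\{i,l\}=\{1,2\}$ and $h\in\{3,4,5\}$, the set $U_{ih}$ has one or two elements, and so equals $\{3,4,5\}-h$ by ($*$).
Hence $3\sim4\sim5$.
Choosing $h$ with $q'_{lh}\neq0$ shows that $l$ is equivalent to them too.
This completes the proof.
\end{proof}

\begin{remark}
Two questions remain open.
The hyperfields above are infinite, and we do not know whether finite examples exist.
Also, for flags whose ranks are not consecutive, we have not determined exactly which tracts satisfy the conclusion of Theorem~\ref{thm:B}.
Perfection is sufficient, and flag-excellence is necessary by Theorem~\ref{thm:A}.
\end{remark}

\end{document}
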